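\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathscr H}
\newcommand{\KK}{\mathscr K}
\newcommand{\ot}{\otimes_{\mathbb C[z]}}
\newcommand{\ii}{\mathrm i}
\newcommand{\dl}{\,d^2\lambda}
\newcommand{\inp}[2]{\langle #1,#2\rangle}

\title[Module Tensor Product up to Similarity]{Module Tensor Product with a Diagonal Module preserves Subnormality up to Similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1988, N. Salinas asked whether the module tensor product over $\mathbb C[z]$ preserves subnormality. Anand and Chavan found weighted Bergman modules for which it does not. We answer the question up to isomorphism of Hilbert modules. Let $\HH$ be any subnormal module, of any multiplicity, and let $\HH_\kappa$ be a subnormal, or only hyponormal, module with diagonal kernel. Then $\HH\ot\HH_\kappa$ is similar to a subnormal module, with an absolute bound on the similarity. Neither ``similar'' nor ``diagonal'' can be dropped. No diagonal module preserves subnormality itself, and there is a subnormal kernel on the disc whose square is not similar to a subnormal one. Hyponormality, in contrast, is preserved by all module tensor products. As an application, the Cauchy dual of every completely hyperexpansive operator, and hence of every $2$-isometry, is similar to a subnormal contraction.
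\end{abstract}

\maketitle

\section{Introduction}

All Hilbert spaces below are complex and separable. A bounded operator $S$ on $\HH$ turns $\HH$ into a \emph{Hilbert module} over $\mathbb C[z]$, with $p\cdot f=p(S)f$. The module is \emph{hyponormal} if $S^*S\ge SS^*$, and \emph{subnormal} if $S$ extends to a normal operator (see \cite{Co}). The morphisms between Hilbert modules are the bounded module maps \cite{DP}. Two modules are \emph{similar} if there is an invertible morphism between them.

\begin{example}
Let $\kappa(z,w)=\sum_{n\ge0}c_nz^n\overline w^n$, with all $c_n>0$, be a kernel on the unit disc $\mathbb D$. Suppose that multiplication by $z$ is bounded on its Hilbert space $\HH_\kappa$. We then call $\HH_\kappa$ a \emph{diagonal module}. The monomials are orthogonal and $\|z^n\|^2=1/c_n$. Hence $\HH_\kappa$ is hyponormal if and only if $\{c_n\}$ is log-concave, and subnormal if and only if $\{1/c_n\}$ is a Stieltjes moment sequence. The choice $c_n=1$ gives the Hardy module $H^2$. The choice $c_n=sn+1$ gives the weighted Bergman module $L^2_a(\mathbb D,w_s)$ of \cite{AC}.
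\end{example}

Let $z$ act on $\HH$ by $S$ and on $\KK$ by $R$. The \emph{module tensor product} $\HH\ot\KK$ is the quotient of the Hilbert space $\HH\otimes\KK$ by the closure of the range of $S\otimes I-I\otimes R$. On it, $z$ acts through either factor. For diagonal modules this operation multiplies the kernels \cite[Corollary 3.6]{Sa}.

Salinas \cite[Remark 3.7]{Sa} asked whether the product of two diagonal subnormal modules is subnormal. Badri and Szeptycki \cite{BS} proved that it is hyponormal. Anand and Chavan \cite{AC} showed that it is not subnormal when both factors are $L^2_a(\mathbb D,w_s)$ with $s\ge6$. Reza and Zhang \cite{RZ}, answering G. Misra, showed that subnormality can fail even when one factor is $H^2$. For recent work on subnormality of related quotient modules, see \cite{ABCS}.

These counterexamples concern one particular norm on the product, and their proofs use moment sequences, which require both factors to be diagonal. They leave the following open.

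\begin{question}\label{Q}
Is the module tensor product of two subnormal modules similar to a subnormal module? Is it always hyponormal?
\end{question}

Our main result is an affirmative answer to the first part as soon as one factor is diagonal. Nothing but subnormality is assumed about the other factor.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. If $\HH$ is a subnormal module and $\HH_\kappa$ is a hyponormal diagonal module, then there is an invertible module map $X$ from $\HH\ot\HH_\kappa$ onto a subnormal module, with $\|X\|\,\|X^{-1}\|\le C$.
\end{theorem}

The next theorem completes the answer to Question \ref{Q} and shows that Theorem \ref{main} is sharp in two ways.

\begin{theorem}\label{sharp}
The following statements hold:
\begin{enumerate}
\item The module tensor product of any two hyponormal modules is hyponormal.
\item For every diagonal module $\HH_\kappa$ there is a subnormal module $\HH$ such that $\HH\ot\HH_\kappa$ is not subnormal.
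\item There is a contractive subnormal module $\HH$ of holomorphic functions on $\mathbb D$, with reproducing kernel $k$, such that neither $\HH\ot\HH$ nor $\HH_{k^2}$ is similar to a subnormal module.
\end{enumerate}
\end{theorem}

Theorem \ref{main} also applies to the Cauchy dual subnormality problem. An operator $W$ is \emph{completely hyperexpansive} if
\[
\sum_{j=0}^m(-1)^j\binom mjW^{*j}W^j\le0\qquad(m\ge1).
\]
Every $2$-isometry is of this kind. The \emph{Cauchy dual} of $W$ is $W(W^*W)^{-1}$. Chavan \cite{Ch} asked whether it is a subnormal contraction. Anand, Chavan, Jab{\l}o\'nski and Stochel \cite{ACJS} gave $2$-isometric counterexamples. Up to similarity, there are none.

\begin{corollary}\label{dual}
The Cauchy dual of every completely hyperexpansive operator is similar to a subnormal contraction.
\end{corollary}

\begin{remark}
Some special cases are known. If $\HH$ is also diagonal, Theorem \ref{main} follows from \cite{BS}, because a log-convex sequence is comparable to a moment sequence (cf.\ \cite{AD}). This reasoning does not extend: by parts (1) and (3) of Theorem \ref{sharp}, a hyponormal product need not be similar to a subnormal module. The cyclic case of Corollary \ref{dual} should be credited to Luo \cite{Lu}, who described the Cauchy duals of scalar Dirichlet-type spaces by equivalent integral norms.
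\end{remark}

The module in Theorem \ref{sharp}(3) is the Hardy module with point masses added.

\begin{example}\label{ex}
For $j\ge1$, put $a_j=1-j^{-2}$ and $\epsilon_j=2^{-j}$. Let $B$ be the Blaschke product with zeros $a_j$. Let $\HH$ consist of all $f\in H^2$ for which
\[
\|f\|^2=\|f\|_{H^2}^2+\sum_{j\ge1}\frac{|f(a_j)|^2}{|\epsilon_jB'(a_j)|^2}<\infty .
\]
This is a closed $z$-invariant subspace of $L^2$ of a measure on $\overline{\mathbb D}$, so it is a contractive subnormal module. By Theorem \ref{main}, its product with any diagonal subnormal module is similar to a subnormal module. We show in Section 3 that its product with itself is not.
\end{example}

To prove Theorem \ref{main}, we patch together left inverses of $\lambda-S$ that are adapted to $\kappa$. The $\bar\partial$-derivative of the result is an operator-valued measure, and square function estimates allow us to dilate it to a spectral measure. The use of $\bar\partial$ to construct module maps goes back to Putinar \cite{P}. Lemma \ref{skeleton} is a variant of the tangent line construction in \cite{AD}. The identity behind Theorem \ref{sharp}(1) is an operator analogue of Berndtsson's curvature computation \cite{B}.

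\section{Proof of Theorem \ref{main}}

In this section $\lesssim$ and $\approx$ involve absolute constants only. Realize the minimal normal extension of $S$ as multiplication by a function $\zeta$, with $|\zeta|\le\|S\|$, on a $\sigma$-finite space $L^2(Y,\mu)\supseteq\HH$. Let $P$ be the orthogonal projection onto $\HH$.

Fix $d\ge1$. For a polynomial $F(\lambda)=\sum_{n=0}^d\lambda^nf_n$ with coefficients in $\HH$, put
\[
\|F\|^2=\sum_{n=0}^d\frac{\|f_n\|^2}{c_n},\qquad F(S)=\sum_{n=0}^dS^nf_n .
\]
For $f,x\in\HH$, put
\[
|f|_d=\inf\{\|F\|:F(S)=f\},\qquad |x|_*^2=\sum_{n=0}^dc_n\|S^{*n}x\|^2 .
\]
Taking the adjoint of $F\mapsto F(S)$ shows that $|f|_d=\sup\{|\inp fx|:|x|_*\le1\}$. The theorem will follow from its finite version.

\begin{proposition}\label{finite}
There are a normal operator $M$ with $\|M\|\le\|S\|$ and a linear map $J$ from $\HH$ into the space of $M$ such that $JS=MJ$ and $\|Jf\|\approx|f|_d$.
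\end{proposition}

The proof needs five lemmas. The first reduces it to the construction of certain measures.

\begin{lemma}\label{factor}
Let $\nu_{f,x}$ $(f,x\in\HH)$ be complex measures on $\mathbb C$, supported in $K=\{|\lambda|\le\|S\|\}$, such that
\begin{equation}\label{nu}
\nu_{f,x}(K)=\inp fx,\qquad \nu_{Sf,x}=\lambda\,\nu_{f,x}.
\end{equation}
Suppose that there are a spectral measure $E$ on $\mathbb C$ and linear maps $U,V$ with
\begin{equation}\label{UV}
\nu_{F(S),x}=\inp{E(\cdot)UF}{Vx},\qquad\|UF\|\lesssim\|F\|,\qquad\|Vx\|\lesssim|x|_* .
\end{equation}
Then Proposition \ref{finite} holds.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the closed span of the vectors $E(\sigma)Vx$ with $\sigma\subseteq K$ and $x\in\HH$. It reduces $E$. Let $M$ be the restriction of $\int_K\lambda\,dE$ to $\mathcal L$. If $f=F(S)$, let $Jf$ be the projection of $UF$ onto $\mathcal L$. This vector is characterized by
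\[
\inp{Jf}{E(\sigma)Vx}=\nu_{f,x}(\sigma)\qquad(\sigma\subseteq K,\ x\in\HH),
\]
so it does not depend on the choice of $F$. Hence $\|Jf\|\lesssim|f|_d$. The second identity in \eqref{nu} gives $JS=MJ$. The first gives $|\inp fx|\lesssim\|Jf\|\,|x|_*$, and therefore $|f|_d\lesssim\|Jf\|$.
\end{proof}

Next we select the radii and the degrees that govern $\kappa$. For $0\le n\le d$ and $s\in\mathbb R$, put
\[
\psi(n)=-\tfrac12\log c_n,\qquad\Phi(s)=\max_{0\le k\le d}(ks-\psi(k)),\qquad\delta(n,s)=\psi(n)+\Phi(s)-ns .
\]
The sequence $\psi$ is convex. So $\delta$ is convex in each variable, and its minimum in either variable is $0$. Note that
\begin{equation}\label{gap}
c_n^{1/2}e^{ns}=e^{\Phi(s)-\delta(n,s)} .
\end{equation}

\begin{lemma}\label{skeleton}
There are integers $0=n_0<\dots<n_p=d$ and real numbers $s_1<\dots<s_p$ such that, with $\ell_j=n_j-n_{j-1}$, $s_0=-\infty$ and $s_{p+1}=\infty$, the following hold:
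\begin{enumerate}
\item $s_{j+1}-s_j\ge1/\ell_j+1/\ell_{j+1}$ for $1\le j<p$.
\item $\delta(n_j,s)\le1$ if $s_j\le s\le s_{j+1}$. Also, $\delta(n,s)\le3$ if $n_{j-1}\le n\le n_j$ and $|s-s_j|\le1/\ell_j$.
\item $\sum_{j=1}^pe^{-2\delta(n,s_j)}\le3$ for every $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $n_{j-1}<d$ has been chosen. Let $s_j$ be the largest solution of $\delta(n_{j-1},s)=1$. Let $n_j$ be the largest $n$ with $\delta(n,s_j)\le1$, and choose $k_j$ with $\delta(k_j,s_j)=0$. If $k_j\le n_{j-1}$, then
\[
\delta(n_{j-1},s)\ge(k_j-n_{j-1})s-\psi(k_j)+\psi(n_{j-1})\ge1\qquad(s\le s_j),
\]
and $\delta(n_{j-1},\cdot)$ would have no zero. Thus $n_{j-1}<k_j\le n_j$, and the process ends at some $n_p=d$.

Put $t_j=\psi(n_j+1)-\psi(n_j)$ for $j<p$. Convexity gives
\begin{align*}
1&=\delta(n_{j-1},s_j)-\delta(k_j,s_j)\le(k_j-n_{j-1})(s_j-t_{j-1}),\\
1&<\delta(n_j+1,s_j)-\delta(k_j,s_j)\le(n_j+1-k_j)(t_j-s_j)\qquad(j<p).
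\end{align*}
Both integer factors lie in $[1,\ell_j]$. This proves (1).

The first part of (2) follows from convexity in $s$, or from monotonicity in $s$ when $j=0$ or $j=p$. For the second part, convexity in $n$ gives $\delta(n,s_j)\le1$. Now use
\[
\delta(n,s)=\delta(n',s)+\delta(n,s_j)-\delta(n',s_j)-(n-n')(s-s_j),
\]
with $n'=n_{j-1}$ if $s\le s_j$ and $n'=n_j$ otherwise.

Finally, $\delta(n,s_j)-\delta(n,s_{j+1})$ increases with $n$. It exceeds $1$ at $n=k_{j+1}$, because $k_{j+1}>n_j$. At $n=k_j$ it equals $-\delta(k_j,s_{j+1})$, which is at most $-\delta(n_j,s_{j+1})=-1$ by convexity. So the sum in (3) is dominated by two geometric series with first term $1$ and ratio $e^{-2}$.
\end{proof}

For $\lambda\in\mathbb C$ and $\rho>0$, consider the function and the operator
\[
w_{\lambda,\rho}=|\lambda-\zeta|^2+\rho^2,\qquad A_{\lambda,\rho}=Pw_{\lambda,\rho}|_{\HH}=(\lambda-S)^*(\lambda-S)+\rho^2 .
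\]

\begin{lemma}\label{weights}
Write $w,A$ for $w_{\lambda,\rho},A_{\lambda,\rho}$, and $w',A'$ for $w_{\lambda',\rho'},A_{\lambda',\rho'}$. Let $v\in\HH$ and $g\in L^2(\mu)$.
\begin{enumerate}
\item $\|w^{1/4}v\|\le\|A^{1/4}v\|$ and $\|A^{-1/4}Pg\|\le\|w^{-1/4}g\|$.
\item If $\rho'\approx\rho$ and $|\lambda-\lambda'|\lesssim\rho$, then $w'\approx w$ and $|w-w'|\lesssim\rho\,w^{1/2}$. Moreover, $\|A^{-\tau}v\|\approx\|A'^{-\tau}v\|$ for $0\le\tau\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(Pw^{1/2}|_{\HH})^2\le A$. Taking square roots gives the first inequality in (1), and the second is its dual. The pointwise statements in (2) are elementary. They give
\[
\|(A-A')v\|\lesssim\rho\|w^{1/2}v\|=\rho\|A^{1/2}v\|\le\|Av\| .
\]
By symmetry, $A^2$ and $A'^2$ are comparable. Invert, and apply the L\"owner--Heinz inequality.
\end{proof}

From now on we write $\lambda=e^{s+\ii\theta}$, and $d^2\lambda$ is area measure. Put
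\[
y(s)=\min_{1\le j\le p}\big(|s-s_j|+1/\ell_j\big),\qquad\rho(\lambda)=|\lambda|\,y(s),
\]
and abbreviate $w_\lambda=w_{\lambda,\rho(\lambda)}$ and $A_\lambda=A_{\lambda,\rho(\lambda)}$. For $1\le m\le p$, let $\Omega_m$ be the set of $\lambda$ such that $|s-s_m|\le4$ and $s_m$ is nearest to $s$ among $s_1,\dots,s_p$. By Lemma \ref{skeleton}(1),
\[
y(s)\approx|s-s_m|+1/\ell_m\quad\text{on }\Omega_m .
\]
Let $\Sigma_m$ be the part of $\Omega_m$ where $|s-s_m|\le1/(2\ell_m)$ or $y(s)\ge1$. Then
\begin{equation}\label{Sigma}
\int_{\{s:\,e^s\in\Sigma_m\}}\frac{ds}{y(s)}\lesssim1 .
\end{equation}
Put $\Omega=\bigcup_m\Omega_m$ and $\Sigma=\bigcup_m\Sigma_m$. For $0\le j\le p$, define
\[
x_j=c_{n_j}^{1/2}S^{*n_j}x,\qquad F_j(\lambda)=c_{n_j}^{-1/2}\lambda^{-n_j}F(\lambda),\qquad\widehat F(\lambda)=e^{-\Phi(s)}F(\lambda).
\]
By \eqref{gap}, $F_j(\lambda)$ is $\widehat F(\lambda)$ times a scalar of modulus $e^{\delta(n_j,s)}$. Also,
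\begin{equation}\label{mean}
\frac1{2\pi}\int_0^{2\pi}|\widehat F(e^{s+\ii\theta})|^2d\theta=\sum_ne^{-2\delta(n,s)}\frac{|f_n|^2}{c_n}\quad\text{pointwise on }Y .
\end{equation}

The integrals in the next two lemmas are unchanged if $S,\zeta,\lambda,c_n,f_n$ are replaced by $S/r,\zeta/r,\lambda/r,r^{2n}c_n,r^nf_n$. So, when working on $\Omega_m$, we may assume that $s_m=0$.

\begin{lemma}\label{xside}
Put $b_m=\sum_{k=n_{m-1}}^{n_m}c_k\|S^{*k}x\|^2$, so that $\sum_mb_m\le2|x|_*^2$. For $j\in\{m-1,m\}$,
\[
\int_{\Omega_m}|\lambda|\,\|A_\lambda^{-3/4}x_j\|^2\dl+\int_{\Sigma_m}\frac{|\lambda|}{\rho(\lambda)}\|A_\lambda^{-1/2}x_j\|^2\dl\lesssim b_m .
\]
\end{lemma}

\begin{proof}
Let $s_m=0$, $\ell=\ell_m$ and $t=e^{\ii\theta}$. By Lemma \ref{weights}(2), we may replace $A_\lambda$ by $A_{t,|s|+1/\ell}$. For $u\ge0$,
\[
\int_{1/\ell}^\infty(u+y^2)^{-3/2}dy\lesssim(u+\ell^{-2})^{-1}.
\]
By this and \eqref{Sigma}, both integrals are $\lesssim\int_0^{2\pi}\|A_{t,1/\ell}^{-1/2}x_j\|^2d\theta$.

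Put $\xi_k=c_{n_j}^{1/2}S^{*(n_{m-1}+k)}x$ for $0\le k\le\ell$. Then $x_j$ is $\xi_0$ or $\xi_\ell$. By \eqref{gap} and Lemma \ref{skeleton}(2), $\sum_k\|\xi_k\|^2\lesssim b_m$. Since $S^*\xi_k=\xi_{k+1}$,
\begin{align*}
\xi_0&=\frac1\ell\sum_{k=1}^{\ell}t^k\xi_k+t(t-S)^*\sum_{k=0}^{\ell-1}\Big(1-\frac k\ell\Big)t^k\xi_k,\\
t^\ell\xi_\ell&=\frac1\ell\sum_{k=0}^{\ell-1}t^k\xi_k-t(t-S)^*\sum_{k=0}^{\ell-1}\frac{k+1}\ell\,t^k\xi_k .
\end{align*}
We have $\|A_{t,1/\ell}^{-1/2}\|\le\ell$ and $\|A_{t,1/\ell}^{-1/2}(t-S)^*\|\le1$. Parseval's identity finishes the proof.
\end{proof}

\begin{lemma}\label{Fside}
Each of the following integrals is $\lesssim\|F\|^2$:
\begin{align}
&\int_\Sigma\frac{\|\widehat F(\lambda)\|^2}{|\lambda|\,\rho(\lambda)}\dl,\label{F1}\\
&\int_\Omega\int_Y\frac{|\widehat F(\lambda)|^2}{|\lambda|\,|\lambda-\zeta|}\,d\mu\dl,\label{F2}\\
&\int_\Omega\big\|A_\lambda^{-3/4}(\lambda-S)^*\widehat F(\lambda)\big\|^2\frac{d^2\lambda}{|\lambda|}.\label{F3}
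\end{align}
\end{lemma}

\begin{proof}
Let $I_m$ be the mean of $\|\widehat F\|^2$ on the circle $s=s_m$, and put $I_0=I_{p+1}=0$. By \eqref{mean} and Lemma \ref{skeleton}(3), $\sum_mI_m\le3\|F\|^2$. We bound the integrals over the half $s\ge s_m$ of $\Omega_m$ by a constant times $I_m+I_{m+1}$. The other half is treated in the same way, with $F_{m-1}$ in place of $F_m$, and gives $I_{m-1}+I_m$.

Let $s_m=0$ and $D=s_{m+1}$, so that $0\le s\le\min(D/2,4)$. We may replace $\widehat F$ by $G=F_m=\sum_kg_k\lambda^k$. By Lemma \ref{skeleton}(2),
\[
\Gamma:=\sum_{k\le0}\|g_k\|^2+\sum_{k>0}e^{2kD}\|g_k\|^2\lesssim I_m+I_{m+1}.
\]
(If $m=p$, then $g_k=0$ for $k>0$.) The mean of $\|G\|^2$ on each circle with $0\le s\le D$ is at most $\Gamma$. Together with \eqref{Sigma}, this bounds \eqref{F1}.

For every $\omega\in\mathbb C$, the measure $d^2\lambda/|\lambda-\omega|$ gives mass at most $2\pi r$ to each disc of radius $r$. Its restriction to $\{|s|\le4\}$ is therefore a Carleson measure on either side of any circle in that annulus centered at $0$, uniformly in $\omega$. By Carleson's theorem \cite[Theorem I.5.6]{G}, the Poisson integral maps $L^2$ of the circle boundedly into $L^2$ of this measure. Apply this at each point of $Y$, with $\omega=\zeta$. Use the exterior of the unit circle for the terms of $G$ with $k\le0$, and the interior of the circle $s=\min(D,4)$ for the terms with $k>0$. Integration over $Y$ then bounds \eqref{F2}.

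For \eqref{F3}, let $\operatorname{Av}$ denote the average over $t=e^{\ii\theta'}$ with $|\theta'-\theta|\le s$. Write
\[
G(\lambda)=\operatorname{Av}G(t)+G'(\lambda),\qquad G'(\lambda)=\sum_{k\ne0}\Big(e^{ks}-\frac{\sin ks}{ks}\Big)e^{\ii k\theta}g_k .
\]
The bracket is $O(\min(|k|s,1/(|k|s)))$ for $k<0$, and $O(\min(ks,1)e^{ks})$ for $k>0$. Hence
\[
\int_0^{D/2}\!\!\int_0^{2\pi}\|G'\|^2\,d\theta\,\frac{ds}s\lesssim\Gamma .
\]
Since $\|A_\lambda^{-3/4}(\lambda-S)^*\|^2\le1/\rho(\lambda)\lesssim1/s$, this bounds the contribution of $G'$. For the remaining part, write
\[
(\lambda-S)^*\operatorname{Av}G(t)=\operatorname{Av}\big[(t-S)^*G(t)\big]+\operatorname{Av}\big[\overline{(\lambda-t)}\,G(t)\big].
\]
In both averages $|\lambda-t|\lesssim\rho(\lambda)$.

By Lemma \ref{weights}(2), the first average contributes at most a constant times
\[
\int_0^{2\pi}\!\!\int_0^\infty\big\|A_{t,y}^{-3/4}(t-S)^*G(t)\big\|^2dy\,d\theta' .
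\]
For fixed $t$, the inner integral is at most $\|G(t)\|^2$. This follows from the polar decomposition of $t-S$ and the identity $\int_0^\infty u^2(u^2+y^2)^{-3/2}dy=1$ for $u>0$. So the contribution is $\lesssim\Gamma$.

For the second average, $A_\lambda\ge\rho(\lambda)^2$ and Lemma \ref{weights}(1) give
\[
\big\|A_\lambda^{-3/4}\operatorname{Av}\big[\overline{(\lambda-t)}G(t)\big]\big\|^2\lesssim\int_Y\frac{(\operatorname{Av}|G(t)|)^2}{|\lambda-\zeta|}\,d\mu .
\]
At each point of $Y$, $\operatorname{Av}|G(t)|$ is at most a constant times the Poisson integral of $|G|$ at $\lambda$. Carleson's theorem again gives the bound $\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
\emph{Step 1: a partition of unity.} On the cylinder with coordinate $s+\ii\theta$, the function $\min(y(s),3)$ is positive and $1$-Lipschitz. Whitney's construction gives a cover by discs $B_\alpha$ with centers $\lambda_\alpha$ and radii $y_\alpha/10$, where $y_\alpha$ is the value of this function at the center. The doubled discs $2B_\alpha$ have bounded overlap. There is also a partition of unity $0\le\varphi_\alpha\in C_c^\infty(B_\alpha)$ whose gradients on the cylinder are $O(1/y_\alpha)$.

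Let $j(\alpha)$ be the index $j$ with $s_j\le\log|\lambda_\alpha|<s_{j+1}$. Write $x_\alpha=x_{j(\alpha)}$ and $F_\alpha=F_{j(\alpha)}$. Suppose that $2B_\alpha$ meets the circle $s=s_m$, or that $B_\alpha$ meets a disc $B_\beta$ centered on the other side of this circle. The inequality $y(s)\le|s-s_m|+1/\ell_m$ then gives
\begin{equation}\label{cross}
2B_\alpha\subseteq\{|s-s_m|\le1/(2\ell_m)\}.
\end{equation}
By Lemma \ref{skeleton}, it follows that $|F_\alpha|\approx|\widehat F|$ on $2B_\alpha$ for every $\alpha$. It also follows that $B_\alpha$ meets $\Omega_m$ only if $j(\alpha)\in\{m-1,m\}$. The sub-mean value inequality on $2B_\alpha$ and \eqref{mean} now give
\begin{equation}\label{point}
y_\alpha|F_\alpha(\lambda)|^2\lesssim\sum_n|f_n|^2/c_n\qquad(\lambda\in B_\alpha),\quad\text{pointwise on }Y .
\end{equation}

Call $B_\alpha$ \emph{near} if $y_\alpha<3$. Such a disc lies in $\Omega$. For each $j$, merge all the other discs with $j(\alpha)=j$ into a single \emph{far} cell, add their functions $\varphi_\alpha$, and keep $y_\alpha=3$. Adjoin the origin to the far cell with $j=0$. We now have a finite smooth partition of unity on $\mathbb C$, and \eqref{point} still holds. Distinct far cells are disjoint, and each of them meets boundedly many near discs.

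Call a pair of distinct intersecting cells \emph{regular} if both are near and have the same index $j$, and \emph{exceptional} otherwise. A near disc in an exceptional pair lies in $\Sigma$: either \eqref{cross} holds, or it meets a far cell and then $y\ge1$ on it.

For a near disc, put $\rho_\alpha=\rho(\lambda_\alpha)$, $w_\alpha=w_{\lambda_\alpha}$ and $A_\alpha=A_{\lambda_\alpha}$. In the $\lambda$-plane, $B_\alpha$ has diameter $\approx\rho_\alpha$ and area $\approx\rho_\alpha^2$. Put
\[
X_\alpha=|\lambda_\alpha|\rho_\alpha^2\|A_\alpha^{-3/4}x_\alpha\|^2,\qquad X'_\alpha=|\lambda_\alpha|\rho_\alpha\|A_\alpha^{-1/2}x_\alpha\|^2 .
\]
Lemmas \ref{weights}(2) and \ref{xside} give
\begin{equation}\label{X}
\sum_{\alpha\text{ near}}X_\alpha+\sum_{\alpha\text{ near},\ B_\alpha\subseteq\Sigma}X'_\alpha+\sum_{j=0}^p\|x_j\|^2\lesssim|x|_*^2 .
\end{equation}
For a far cell, put $w_\alpha=1$ and $A_\alpha=I$. In all cases, let
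\[
v_\alpha=A_\alpha^{-1}x_\alpha,\qquad u_\alpha=w_\alpha v_\alpha\in L^2(\mu).
\]
These vectors depend linearly on $x$, and $Pu_\alpha=x_\alpha$.

\emph{Step 2: the measures.} Fix $x$. For $f\in\HH$ and $n=n_{j(\alpha)}$, define
\[
h_\alpha[f](\lambda)=\sum_{k<n}\lambda^{-k-1}\inp{S^kf}x+c_n^{-1/2}\lambda^{-n}\int_Y\frac{f\,\overline{u_\alpha}}{\lambda-\zeta}\,d\mu .
\]
This function is locally integrable on $B_\alpha$. Since $Pu_\alpha=x_\alpha$, telescoping gives
\begin{equation}\label{left}
h_\alpha[(\lambda-S)g](\lambda)=\inp gx\qquad(g\in\HH)
\end{equation}
whenever $\mu\{\zeta=\lambda\}=0$. Put $h[f]=\sum_\alpha\varphi_\alpha h_\alpha[f]$ and $\nu_{f,x}=\pi^{-1}\bar\partial h[f]$, in the sense of distributions. By \eqref{left}, $h[Sf]=\lambda h[f]-\inp fx$ almost everywhere, and $h[f](\lambda)=\inp{(\lambda-S)^{-1}f}x$ outside $K$. So $\nu_{f,x}$ is supported in $K$ and satisfies \eqref{nu}.

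Now let $f=F(S)$. As a function on $Y$, this is $F(\zeta)=\sum_n\zeta^nf_n$. Since $F(\lambda)-F(S)$ lies in the range of $\lambda-S$, \eqref{left} shows that $h_\alpha[f]-h_\beta[f]=H_\alpha-H_\beta$ almost everywhere, where $H_\alpha(\lambda)=h_\alpha[F(\lambda)](\lambda)$. Using $\sum_\alpha\varphi_\alpha=1$, we obtain
\begin{equation}\label{formula}
\nu_{F(S),x}=\sum_\alpha\zeta_*\big(\varphi_\alpha(\zeta)F_\alpha(\zeta)\overline{u_\alpha}\,\mu\big)+\sum_{\{\alpha,\beta\}}\tau_{\alpha\beta}\,(H_\alpha-H_\beta)\dl .
\end{equation}
Here $\zeta_*$ denotes push-forward, and $\tau_{\alpha\beta}=\pi^{-1}(\varphi_\beta\bar\partial\varphi_\alpha-\varphi_\alpha\bar\partial\varphi_\beta)$. This function is supported in $B_\alpha\cap B_\beta\subseteq\Omega$ and is $O(1/\rho(\lambda))$. In particular, $\nu_{f,x}$ is a measure.

For a near disc, put $\varepsilon_\alpha=w_\alpha-|\lambda-\zeta|^2$, so that $|\varepsilon_\alpha|\lesssim\rho_\alpha w_\alpha^{1/2}$ for $\lambda\in B_\alpha$. Then $H_\alpha=H^1_\alpha+H^2_\alpha+H^3_\alpha$, where
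\begin{gather*}
H^1_\alpha=\sum_{k<n_{j(\alpha)}}\lambda^{-k-1}\inp{S^kF(\lambda)}x,\qquad H^2_\alpha=\inp{(\lambda-S)^*F_\alpha(\lambda)}{v_\alpha},\\
H^3_\alpha=\int_Y\frac{F_\alpha(\lambda)\,\varepsilon_\alpha\overline{v_\alpha}}{\lambda-\zeta}\,d\mu .
\end{gather*}
For a far cell, the same holds with $H^2_\alpha=0$ and $\varepsilon_\alpha=1$.

\emph{Step 3: the factorization.} We write each term of \eqref{formula} as the pointwise inner product of two $L^2$ functions. One is linear in $F$ (the \emph{$F$-factor}), and the other is linear in $x$ (the \emph{$x$-factor}). The direct sums of these factors define $U$ and $V$, and $E$ is the spectral measure of multiplication by $\zeta$ in (a) and by $\lambda$ in (b)--(e). To prove \eqref{UV}, we must sum the squared norms of the factors. In (b)--(e) the factors are restricted to $\lambda\in B_\alpha\cap B_\beta$; these sets have bounded overlap.

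(a) \emph{The first sum.} The factors, in $L^2(\mu)$, are
\[
(y_\alpha\varphi_\alpha(\zeta))^{1/2}F_\alpha(\zeta)\quad\text{and}\quad(\varphi_\alpha(\zeta)/y_\alpha)^{1/2}u_\alpha .
\]
The $F$-factors are controlled by \eqref{point}. For a near disc, $w_\alpha\lesssim\rho_\alpha^2$ where $\zeta\in B_\alpha$. So the $x$-factor has squared norm
\[
\lesssim\rho_\alpha^4\|v_\alpha\|^2/y_\alpha\le|\lambda_\alpha|\rho_\alpha^2\|A_\alpha^{1/4}v_\alpha\|^2=X_\alpha .
\]
For a far cell, its squared norm is at most $\|x_\alpha\|^2$.

(b) \emph{The terms $\tau_{\alpha\beta}H^3_\alpha$, and likewise $\tau_{\alpha\beta}H^3_\beta$.} Work in $L^2(d^2\lambda\,d\mu)$, and take the $F$-factor $F_\alpha(\lambda)(|\lambda||\lambda-\zeta|)^{-1/2}$. These factors are controlled by \eqref{F2}. If $B_\alpha$ is near, then $\int_{B_\alpha}|\lambda-\zeta|^{-1}d^2\lambda\lesssim\rho_\alpha^2w_\alpha^{-1/2}$. By Lemma \ref{weights}(1), the $x$-factor then has squared norm
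\[
\lesssim|\lambda_\alpha|\int_Y\int_{B_\alpha}\frac{w_\alpha|v_\alpha|^2}{|\lambda-\zeta|}\dl\,d\mu\lesssim|\lambda_\alpha|\rho_\alpha^2\|w_\alpha^{1/4}v_\alpha\|^2\le X_\alpha .
\]
If $B_\alpha$ is far, then $\rho_\beta\approx|\lambda_\beta|$. Integration over $B_\beta$ gives the bound $\|x_\alpha\|^2$, up to a constant.

(c) \emph{The terms $\tau_{\alpha\beta}(H^2_\alpha-H^2_\beta)$ for regular pairs.} Here $F_\alpha=F_\beta$ and $x_\alpha=x_\beta$. The factors, in $L^2(d^2\lambda;\HH)$, are
\[
|\lambda|^{-1/2}A_\beta^{-3/4}(\lambda-S)^*F_\beta(\lambda)\quad\text{and}\quad|\lambda|^{1/2}\,\overline{\tau_{\alpha\beta}}\,A_\beta^{3/4}(v_\alpha-v_\beta).
\]
The $F$-factors are controlled by \eqref{F3} and Lemma \ref{weights}(2). Since $v_\alpha-v_\beta=A_\beta^{-1}P(w_\beta-w_\alpha)v_\alpha$, Lemma \ref{weights} gives
\[
\|A_\beta^{3/4}(v_\alpha-v_\beta)\|\le\|w_\beta^{-1/4}(w_\beta-w_\alpha)v_\alpha\|\lesssim\rho_\alpha\|w_\alpha^{1/4}v_\alpha\|\le\rho_\alpha\|A_\alpha^{-3/4}x_\alpha\| .
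\]
So the $x$-factor has squared norm $\lesssim X_\alpha$.

(d) \emph{The terms $\tau_{\alpha\beta}H^2_\alpha$, and likewise $\tau_{\alpha\beta}H^2_\beta$, for exceptional pairs.} We may assume that $B_\alpha$ is near, so $B_\alpha\subseteq\Sigma$. The factors are
\[
(|\lambda|\rho(\lambda))^{-1/2}F_\alpha(\lambda)\quad\text{and}\quad(|\lambda|\rho(\lambda))^{1/2}\,\overline{\tau_{\alpha\beta}}\,(\lambda-S)v_\alpha .
\]
The $F$-factors are controlled by \eqref{F1}. We have $\|(\lambda-S)v_\alpha\|\lesssim\|w_\alpha^{1/2}v_\alpha\|=\|A_\alpha^{-1/2}x_\alpha\|$. So the $x$-factor has squared norm $\lesssim X'_\alpha$.

(e) \emph{The terms $\tau_{\alpha\beta}(H^1_\alpha-H^1_\beta)$.} These vanish unless $\{j(\alpha),j(\beta)\}=\{m-1,m\}$ for some $m$, and then \eqref{cross} holds. In that case
\[
H^1_\alpha-H^1_\beta=\pm\inp{\widehat F(\lambda)}{q_m(\lambda)},\qquad q_m(\lambda)=e^{\Phi(s)}\sum_{k=n_{m-1}}^{n_m-1}\overline\lambda^{\,-k-1}S^{*k}x .
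\]
Take the $F$-factor $(|\lambda|\rho(\lambda))^{-1/2}\widehat F(\lambda)$, which is controlled by \eqref{F1}. By \eqref{gap} and Lemma \ref{skeleton}(2), the mean of $|\lambda|^2\|q_m\|^2$ on each circle in the band \eqref{cross} is $\lesssim b_m$. By \eqref{Sigma}, the squared norms of all $x$-factors belonging to $m$ have sum $\lesssim b_m$.

In view of \eqref{X} and $\sum_mb_m\le2|x|_*^2$, these bounds prove \eqref{UV}. Lemma \ref{factor} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Polynomials $F$ with coefficients in $\HH$ are dense in $\HH\otimes\HH_\kappa$. Such a polynomial is $\lambda-S$ times another one exactly when $F(S)=0$. Hence $\HH\ot\HH_\kappa$ is the Hausdorff completion of $\HH$ in the seminorm $|f|_\infty=\lim_{d\to\infty}|f|_d$, with $z$ acting as $S$.

Let $J_d$ and $M_d$ be given by Proposition \ref{finite}. Along a free ultrafilter, put
\[
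[f,g]=\lim_d\inp{J_df}{J_dg}.
\]
Then $[f,f]\approx|f|_\infty^2$. Since $J_dS=M_dJ_d$, with $M_d$ normal and $\|M_d\|\le\|S\|$, we have
\[
[Sf,Sf]\le\|S\|^2[f,f],\qquad\sum_{j,k}[S^jf_k,S^kf_j]\ge0
\]
for all $f$ and all finite families $\{f_j\}$ in $\HH$. By the Bram--Halmos criterion \cite[Theorem II.1.9]{Co}, the equivalent inner product $[\cdot,\cdot]$ makes $\HH\ot\HH_\kappa$ a subnormal module.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

\begin{proof}[Proof of (1)]
Let $S$ and $R$ be hyponormal. Put
\[
A=S\otimes I,\qquad D=A-I\otimes R,\qquad C_1=[S^*,S]\otimes I,\qquad C_2=I\otimes[R^*,R].
\]
Then $C_1,C_2\ge0$, $[D^*,A]=C_1$ and $[D^*,D]=C_1+C_2$. Identify the module tensor product with $\ker D^*$, and let $T$ be the action of $z$ on it. For $x\in\ker D^*$, we have
\[
T^*x=A^*x,\qquad\|Tx\|=\inf_y\|Ax-Dy\|,\qquad D^*Ax=C_1x .
\]
Therefore, for every $y$,
\begin{align*}
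\|Ax-Dy\|^2&=\|A^*x\|^2+\inp{C_1x}x-2\operatorname{Re}\inp{C_1x}y+\inp{(C_1+C_2)y}y+\|D^*y\|^2\\
&=\|T^*x\|^2+\inp{C_1(x-y)}{x-y}+\inp{C_2y}y+\|D^*y\|^2 .
\end{align*}
It follows that $\|Tx\|\ge\|T^*x\|$.
\end{proof}

\begin{proof}[Proof of (2)]
Let $\HH$ be the closure of the polynomials in $L^2$ of the sum of the normalized arc length measures on the circles $|z|^2=1/16$ and $|z|^2=1/32$. The monomials are orthogonal in $\HH$, with $\|z^n\|^2=16^{-n}(1+2^{-n})$. Let $16^{-n}\gamma_n$ be the squared norm of the class of $z^n\otimes1$ in $\HH\ot\HH_\kappa$. Put $K_j=\sum_kc_k(2^j/16)^k$, which is finite for $0\le j\le3$. Since $|(1+u)^{-1}-1+u-u^2|\le u^3$ for $u\ge0$,
\[
\frac1{\gamma_n}=\sum_{k=0}^n\frac{c_k16^{-k}}{1+2^{k-n}}=K_0-K_12^{-n}+K_24^{-n}+O(8^{-n}).
\]
(The terms with $k>n$, which are missing from the sum, total at most $K_38^{-n}$.) Hence
\[
\gamma_n=\frac1{K_0}+\frac{K_1}{K_0^2}\,2^{-n}+\frac{K_1^2-K_0K_2}{K_0^3}\,4^{-n}+O(8^{-n}).
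\]
The third coefficient is negative, by the strict Cauchy--Schwarz inequality. If the product were subnormal, then $\gamma_n=\int t^n\,d\nu$ for a positive measure $\nu$ on $[0,\infty)$. But the expansion would make $\int t^n(t-1)^2(t-\frac12)^2d\nu$ negative for large $n$.
\end{proof}

\begin{proof}[Proof of (3)]
Let $\HH$ be the module of Example \ref{ex}. Here implied constants do not depend on $j$. With $r_j=(j+1)^{-3}$, we have $|a_j-a_i|\ge2r_j$ for $i\ne j$. So the discs $D_j=\{|z-a_j|<r_j\}$ are disjoint.

For $f\in\HH$, put $\gamma_j(f)=f(a_j)/(\epsilon_jB'(a_j))$, so that $\sum_j|\gamma_j(f)|^2\le\|f\|^2$. The functions $B_j=\epsilon_jB/(z-a_j)$ satisfy $\|B_j\|_\infty\le j^22^{-j}$. The function $f-\sum_j\gamma_j(f)B_j$ vanishes at every $a_j$. It follows that
\[
\frac fB=g+\sum_i\frac{\epsilon_i\gamma_i(f)}{z-a_i},\qquad\|g\|_{H^2}\lesssim\|f\| .
\]
Let $\eta_j(f)$ be the constant term of the Laurent series of $f/B$ at $a_j$. Then
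\[
|\eta_j(f)|\le|g(a_j)|+\|f\|\sum_i\epsilon_i/r_i\lesssim j\,\|f\| .
\]
View the elements of $\HH\otimes\HH$ as functions $F(z,w)$, and put
\[
\Lambda_j(F)=\epsilon_j^{-1}\operatorname*{Res}_{z=a_j}\frac{F(z,z)}{B(z)^2}.
\]
Then $\Lambda_j=\gamma_j\otimes\eta_j+\eta_j\otimes\gamma_j$, so $\|\Lambda_j\|\lesssim j$.

Let $\mathscr Q$ be either $\HH\ot\HH$ or $\HH_{k^2}$. The latter is the quotient of $\HH\otimes\HH$ by the functions vanishing on the diagonal. In both cases $\Lambda_j$ descends to $\mathscr Q$ with the same norm. Let $h=(1-z)^{-2/5}\in H^2$, so that $h(a_j)=j^{4/5}$. Put
\[
e_0=Bh,\qquad e_j=B_jh/h(a_j),\qquad\delta_j=\epsilon_j/h(a_j).
\]
Then $\|e_j\|\lesssim1$, $(z-a_j)e_j=\delta_je_0$ and $\Lambda_j(e_j\otimes e_0)=h(a_j)$. Hence $\|e_j\otimes e_0\|_{\mathscr Q}\gtrsim j^{-1/5}$, and
\begin{equation}\label{div}
\sum_j\|e_j\otimes e_0\|_{\mathscr Q}^4=\infty .
\end{equation}

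Now let $X:\mathscr Q\to L^2(\nu)$ be a bounded module map, where $z$ acts on $L^2(\nu)$ as multiplication by a bounded function $\zeta$. Put
\[
E_0=X(e_0\otimes e_0),\qquad E_j=X(e_j\otimes e_0),\qquad E_j'=X(e_j\otimes e_j).
\]
Then $(\zeta-a_j)E_j=\delta_jE_0$ and $(\zeta-a_j)E'_j=\delta_jE_j$. So $|E_j|^2=|E_0||E'_j|$ almost everywhere. Splitting the integral according to whether $\zeta\in D_j$, we get
\[
\|E_j\|^2\le\|1_{D_j}(\zeta)E_0\|\,\|E'_j\|+(\delta_j/r_j)^2\|E_0\|^2 .
\]
The norms $\|E_j'\|$ are bounded and the discs are disjoint, so $\sum_j\|E_j\|^4<\infty$. By \eqref{div}, $X$ is not bounded below. Thus $\mathscr Q$ is not similar to a subnormal module.
\end{proof}

\section{Proof of Corollary \ref{dual}}

We show that, apart from a unitary summand, the Cauchy dual is similar to the action of $z$ on a module $\HH\ot H^2$ with $\HH$ subnormal.

Let $W$ be completely hyperexpansive. By Shimorin's decomposition theorem \cite[Theorem 3.6]{Sh}, $W$ is the orthogonal sum of a unitary operator and an operator for which the iterates of the kernel of its adjoint have dense span. A unitary operator is its own Cauchy dual. So we may assume that the spaces $W^n\mathcal E$, where $\mathcal E=\ker W^*$, have dense span.

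Let $L=(W^*W)^{-1}W^*$ be the adjoint of the Cauchy dual, and let $\Delta=W^*W-I\ge0$. Then $LW=I$ and $WL=I-P_{\mathcal E}$. Hence
\[
\|h\|^2=\|P_{\mathcal E}h\|^2+\|\Delta^{1/2}Lh\|^2+\|Lh\|^2 .
\]
In particular, $L$ is a contraction. Since $L^n$ annihilates $W^k\mathcal E$ for $k<n$, we have $L^n\to0$ strongly. Put $e_n=P_{\mathcal E}L^nh$ and $\tilde u_n=\Delta^{1/2}L^nh$. Iterating the last identity gives
\[
\|h\|^2\approx\sum_{n\ge0}\big(\|e_n\|^2+\|\tilde u_n\|^2\big).
\]
In this section the constants may depend on $W$.

The formula $Z\Delta^{1/2}=\Delta^{1/2}W$ defines a contraction $Z$ on the closure of the range of $\Delta$. Complete hyperexpansivity gives $\sum_j(-1)^j\binom mjZ^{*j}Z^j\ge0$ for all $m$. By Agler's criterion \cite[Theorem 3.1]{Ag}, $Z$ extends to a normal contraction $N$. From $L^nh=e_n+WL^{n+1}h$, we get
\[
\tilde u_n=\Delta^{1/2}e_n+N\tilde u_{n+1}.
\]
Let $\mathcal L$ be the spectral subspace of $N$ for $\{|z|>1/2\}$. Put $M=N|_{\mathcal L}$, $\iota=P_{\mathcal L}\Delta^{1/2}|_{\mathcal E}$ and $u_n=P_{\mathcal L}\tilde u_n$. On $\mathcal L^\perp$ we have $\|N\|\le1/2$, so the recursion bounds the $\ell^2$ norm of $(\tilde u_n-u_n)$ by a constant times that of $(e_n)$. Therefore $h\mapsto(e_n,u_n)_{n\ge0}$ is bounded and bounded below, with values in
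\[
\mathscr Q=\{(e,u)\in\ell^2(\mathcal E)\oplus\ell^2(\mathcal L):u_n=\iota e_n+Mu_{n+1}\text{ for all }n\}.
\]
This map intertwines $L$ with the backward shift on $\mathscr Q$.

We claim that it is onto. In $\mathscr Q$, the sequence $e$ determines $u$, because $\|M\|\le1$. Taking $h=\sum_nW^ne_n$, we see that the range contains every pair in which $e$ has finite support. Given $(e,u)\in\mathscr Q$ and an integer $K\ge1$, put $\theta_n=\max(1-n/K,0)$. The pair in $\mathscr Q$ with first component $(\theta_ne_n)$ has second component
\[
\sum_{k\ge0}\theta_{n+k}M^k\iota e_{n+k}=\theta_nu_n-\frac1K\sum_{n<m\le K}M^{m-n}u_m .
\]
As a sequence in $n$, the last term has $\ell^2$ norm at most $K^{-1/2}\sum_{m\le K}\|u_m\|$. This tends to $0$ as $K\to\infty$, because $u\in\ell^2$. So the range is dense. It is also closed, which proves the claim.

Let $\HH$ be the space of pairs $(e,v)$, where $e$ is a sequence in $\mathcal E$ and $v\in\mathcal L$, with finite squared norm $\sum_k9^{-k}\|e_k\|^2+\|v\|^2$. Define $S$ on $\HH$ by
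\[
S^*(e,v)=\big((e_{k+1})_{k\ge0},\,M^{-1}(v-\iota e_0)\big).
\]
Then $S$ is an upper triangular $2\times2$ operator matrix. Its diagonal entries are $3$ times a unilateral shift and the normal operator $(M^*)^{-1}$, which has norm at most $2$. Replacing the unilateral shift by the bilateral one gives an extension of $S$ whose diagonal entries are normal and have disjoint spectra. By Rosenblum's theorem \cite{Ro}, this extension is similar to its diagonal. So $\HH$ is similar to a subnormal module. Tensoring preserves similarity, and Theorem \ref{main} shows that $\HH\ot H^2$ is similar to a subnormal module.

Finally, identify $\HH\ot H^2$ with
\[
\ker(S\otimes I-I\otimes M_z)^*=\{(x_n)\in\ell^2(\HH):x_{n+1}=S^*x_n\}.
\]
Here the adjoint of the module action is the backward shift. The elements of this space are exactly the sequences $x_n=((e_{n+k})_{k\ge0},u_n)$ with $(e,u)\in\mathscr Q$, and the two norms are equivalent. Thus the Cauchy dual $L^*$ is similar to the action of $z$ on $\HH\ot H^2$, and hence to a subnormal operator. The norm of that operator equals its spectral radius, which is at most $\|L\|\le1$. \qed

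\end{document}
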